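\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dg}{^{\circ}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmNN}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Thinnest coverings of wide strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a covering of an infinite strip by unit discs, we consider the number of discs per unit length. We determine its minimum for every sufficiently large width: it is attained by staggered rows, which form a slightly stretched or compressed hexagonal covering. We further show that no other periodic covering is optimal, and that the formula fails for some narrow strips.
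\end{abstract}

\maketitle

\section{Introduction}
We study coverings of the strip $\R\times[0,w]$ by closed discs of radius one. The \emph{density} of such a covering is its number of discs per unit length, and we denote by $\rho(w)$ the least possible density.

By Kershner's theorem \cite{Ke}, the regular hexagonal covering is a thinnest covering of the plane, and $\rho(w)\geq 2w/\sqrt{27}$. A boundary causes an additional loss. Verblunsky \cite{Ve} showed that for a large square this loss is of the order of the side, and Tron \cite{Tr} estimated it for rectangles. These estimates are not sharp, and they do not determine the optimal arrangement.

The corresponding packing problem was raised by L.~Fejes T\'oth. Moln\'ar conjectured its solution for all widths, and Kert\'esz and F\"uredi \cite{Fu} proved this conjecture for narrow strips. Packings and coverings of a cylinder were considered by Bleicher and Fejes T\'oth \cite{BF}. See \cite{FFK} for a survey.

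For coverings of a strip, the natural candidates are made of staggered parallel rows of discs. Such arrangements have been optimized in connection with sensor networks, see Wang, Xu, Liu and Yang \cite{WXLY}, and also Gul and Cohen \cite{GC} for thin convex domains. To our knowledge, it was an open question whether they are optimal among all coverings. We prove that they are, as soon as the strip is wide enough. The threshold on the width is an absolute constant that we do not compute, and some threshold is necessary (Example~\ref{ex:narrow}).

We proceed in the following order. Section~2 describes the row coverings, and expresses the waste of an arbitrary covering as a sum over its Delaunay triangles and its boundary edges.

Some boundary edges waste less than those of the hexagonal covering. In Section~3, we construct a function on edges that transfers this gain to the triangles (Proposition~\ref{prop:transfer}). Moving excess area between neighboring triangles is a familiar method for disc packings, see for instance Heppes \cite{He}. The form of our function comes from the fact that an edge vector is constant along a train track of a rhombic tiling, see Kenyon and Schlenker \cite{KS}.

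In Section~4, we show that after this transfer the triangles and the boundary edges of the row coverings are locally optimal.

In Section~5, we use that the number of rows is an integer and obtain our main result (see Theorem~\ref{th:main}).

\begin{thmNN}
There exists $w_0$ such that for every $w\geq w_0$,
$$\rho(w)=\min_{n\in\Z,\ n>w/2}\ \frac{n(n+1)}{2\sqrt{(w+2)(2n-w)}}.$$
A periodic covering has this density if and only if it is a row covering whose number of rows $n$ realizes the minimum.
\end{thmNN}

In particular, the regular hexagonal covering is optimal for the widths $w=(3n-1)/2$ with $n$ large (Corollary~\ref{cor:asympt}).

\section{Background}
The density of a locally finite covering is $\liminf_{L\to\infty}N(L)/2L$, where $N(L)$ is the number of centers with abscissa in $[-L,L]$. We write $|T|$ for the area of a triangle $T$, and $\Delta=3\sqrt3/4$ for the area of an equilateral triangle inscribed in the unit circle. The symbol $1\dg$ stands for the real number $\pi/180$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Except in Example~\ref{ex:narrow}, the width $w$ is large.

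\subsection{Row coverings}
Let $0<\tau\leq 90\dg$. The hexagon with vertices $(\pm\sin\tau,\pm\cos\tau)$ and $(0,\pm1)$ is inscribed in the unit circle. Its translates tile the plane in horizontal rows, with spacing $2\sin\tau$ in each row and distance $1+\cos\tau$ between rows. The discs circumscribed to $\nu$ consecutive rows cover a strip of width
\begin{equation}\label{eq:width}
w=2\cos\tau+(\nu-1)(1+\cos\tau).
\end{equation}
We call this a \emph{row covering} (see Figure~\ref{fig:rows}). Its density is
$$\rho_w(\nu)=\frac{\nu}{2\sin\tau}=\frac{\nu(\nu+1)}{2\sqrt{(w+2)(2\nu-w)}}.$$

\begin{figure}[htb]
\begin{tikzpicture}[scale=0.75]
\clip (0,-0.6) rectangle (11,4.9);
\fill[gray!20] (0,0) rectangle (11,4.294);
\draw[very thick] (0,0)--(11,0);
\draw[very thick] (0,4.294)--(11,4.294);
\foreach \i in {-1,...,7}{
\draw (1.638*\i,0.574) circle (1); \fill (1.638*\i,0.574) circle (0.05);
\draw (1.638*\i+0.819,2.147) circle (1); \fill (1.638*\i+0.819,2.147) circle (0.05);
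\draw (1.638*\i,3.721) circle (1); \fill (1.638*\i,3.721) circle (0.05);}
\end{tikzpicture}
\caption{A row covering with three rows.}
\label{fig:rows}
\end{figure}

We use the last formula for all real $\nu>w/2$, and we put
$$W(\nu)=2\Delta\,\rho_w(\nu)-w-\tfrac12,\qquad W_*=\min_{n\in\Z,\ n>w/2}W(n).$$

\begin{lemma}\label{lem:W}
We have $W_*=O(1/w)$. The set $\{W\leq W_*\}$ is an interval $[\nu_-,\nu_+]$ with no integer in its interior, and
$$-7/w\leq W'(\nu_-)\leq 0\leq W'(\nu_+)\leq 7/w.$$
The values of $\tau$ associated to $\nu_\pm$ by \eqref{eq:width} are $60\dg+O(1/w)$.
\end{lemma}
\begin{proof}
With $x=2\nu-w$, we have
$$8\sqrt{w+2}\,\rho_w=x^{3/2}+(2w+2)x^{1/2}+w(w+2)x^{-1/2}.$$
Differentiating, we see that $W$ is strictly convex, that its minimum is at $\nu_0=(4w+1)/6+O(1/w)$, and that $W''=\frac{27}{2w}+O(w^{-2})$ for $\nu=\nu_0+O(1)$. Moreover $W$ vanishes at $\nu=(2w+1)/3$, which corresponds to $\tau=60\dg$. Hence, for $\nu=\nu_0+O(1)$,
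\begin{equation}\label{eq:W}
W(\nu)=\frac{27}{4w}\Big((\nu-\nu_0)^2-\frac1{36}\Big)+O(w^{-2}).
\end{equation}
Since $W<W_*$ in the interior of $[\nu_-,\nu_+]$, this interior contains no integer, and so $\nu_+-\nu_-\leq1$. Therefore $|\nu_\pm-\nu_0|\leq\frac12+o(1)$, and the assertions follow.
\end{proof}

\subsection{Delaunay triangles}\label{sec:delaunay}
Consider a covering with period $L$ and $N$ discs per period. We may replace $L$ by a large multiple. We may also project the centers onto the strip, which preserves the covering property. Fix a periodic Delaunay triangulation of the centers.

The Voronoi cells cut the line $y=0$ into intervals. Let $p,q$ be the centers associated to two consecutive nondegenerate intervals, and let $o'$ be the common endpoint. Then $p$ and $q$ are the leftmost and the rightmost of the centers nearest to $o'$. All these centers lie on a closed upper half circle, so $pq$ is an edge of the triangulation. These edges form the \emph{lower chain}, which is a graph over the horizontal axis and lies in $\{0\leq y\leq1\}$. The \emph{upper chain} is defined in the same way. We keep only the triangles between the two chains.

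When we go up along a vertical line, the height of the circumcenter of the current triangle does not decrease. It is at least $0$ just above the lower chain, and at most $w$ just below the upper chain. So the circumcenters of our triangles are in the strip, and hence are covered. It follows that \emph{all our triangles have circumradius at most~$1$}.

We call the edges of the two chains \emph{boundary edges}. We always describe an edge of the upper chain after a half-turn of the strip, so that it becomes an edge $e=pq$ of the lower chain, oriented from left to right. Let $d_e>0$ be its horizontal extent and $y_e$ the height of its midpoint. The unit circles around $p$ and $q$ have a lower intersection point $o$. It lies on the bisector of $pq$, at or below $o'$, so its height is $-z$ with $z\geq0$. We write
\begin{equation}\label{eq:st}
p=o+(-\sin s,\cos s),\qquad q=o+(\sin t,\cos t).
\end{equation}
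Then $|s|,|t|\leq90\dg$, $s+t>0$, $z\leq 1$, and
$$d_e=\sin s+\sin t,\qquad y_e=\tfrac12(\cos s+\cos t)-z.$$

We define
$$D(T)=\Delta-|T|,\qquad B(e)=\Delta-d_e\big(y_e+\tfrac14\big).$$
Modulo the period, our triangles form an annulus with $N'\leq N$ vertices. By Euler's formula, the number of triangles plus the number of boundary edges is $2N'$. The triangles and the trapezoids of area $d_ey_e$ tile the strip, and $\sum d_e=2L$. Hence
\begin{equation}\label{eq:waste}
2\Delta N'-\big(w+\tfrac12\big)L=\sum_T D(T)+\sum_e B(e).
\end{equation}

Finally, we measure the distance to the regular hexagonal covering as follows. For a triangle with sides $\ell_1,\ell_2,\ell_3$, let $\theta(T)=\max|\ell_i-\sqrt3|$, and let $\alpha(T)\in[0,30\dg]$ be the least distance from the direction of a side to a multiple of $60\dg$. For a boundary edge, let $\theta(e)=|s-60\dg|+|t-60\dg|+z$.

\section{A transfer function}
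In this section, triangles are positively oriented and have circumradius at most~$1$. We call a \emph{profile} a Lipschitz function $b:\R\to\R$ that is odd and satisfies $b(\pi-t)=b(t)$. It is determined by its restriction to $[0,90\dg]$, and $b(t+\pi)=-b(t)$.

For an oriented segment $e$ of length $2\sin\gamma$, with $0<\gamma\leq 90\dg$, and of direction $\beta$, we put
$$F(e)=b(\beta+\gamma)-b(\beta-\gamma).$$
Reversing $e$ changes the sign of $F(e)$. We write $F(\partial T)$ for the sum over the three sides of $T$. A boundary edge has $\gamma=(s+t)/2$ and $\beta=(s-t)/2$, so $F(e)=b(s)+b(t)$. We also put
$$G(\varphi)=\sum_{i=0}^2 b(\varphi+120\dg i)\sin(\varphi+120\dg i).$$
This function is even and has period $60\dg$.

\begin{proposition}\label{prop:transfer}
There is a profile $b$ that is smooth near the multiples of $60\dg$ and vanishes at these points, with $b'(0)=-1$ and $b'(60\dg)=-\frac38$, such that:
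\begin{enumerate}
\item $D(T)-|F(\partial T)|\geq c\,\theta(T)^2$ for every triangle $T$;
\item $B(e)+F(e)\geq c\,\theta(e)^2$ for every boundary edge $e$;
\item $G(\varphi)\leq-c\varphi^2$ for $|\varphi|\leq30\dg$, and $G(\varphi)=-k\varphi^2+O(\varphi^4)$ with $k>2$.
\end{enumerate}
\end{proposition}

We first prove the three inequalities for an explicit profile $b_0$. We then modify it slightly near $0$ and $60\dg$, in order to obtain the value of $b'(0)$ and the bound on $k$.

It is convenient to work with $u=b+\frac14\sin$. Consider the affine functions
$$u_1(t)=\frac t3-\frac{\pi}{108},\qquad u_2(t)=\frac{\sqrt3}{8}+\frac{\pi}{144},\qquad u_3(t)=\frac{\sqrt3}{8}-\frac{t-60\dg}{4}.$$
The functions $u_1$ and $u_2$ agree at $t_0=45.96\ldots\dg$. We define $b_0$ by
$$u=\tfrac t4\ \text{ on }[0,20\dg],\quad u=u_1\ \text{ on }[20\dg,t_0],\quad u=u_2\ \text{ on }[t_0,55\dg],$$
$$u=u_3\ \text{ on }[55\dg,70\dg],\quad b_0\text{ constant on }[70\dg,90\dg].$$
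It increases from $0$ to $b_0(t_0)=0.05859\ldots$, and then decreases to $b_0(70\dg)=-0.06204\ldots$\,.

Let $T$ be a triangle with circumradius $R\leq 1$, angles $A_i$, and opposite sides $2\sin\gamma_i$. Then $\sin\gamma_i=R\sin A_i$, so $\eta_i=A_i-\gamma_i\geq0$. We parametrize the circumcircle by $\varphi\mapsto R(\sin\varphi,-\cos\varphi)$. A side of direction $\beta_i$ joins the parameters $\beta_i-A_i$ and $\beta_i+A_i$. So the arcs $[\beta_i-\gamma_i,\beta_i+\gamma_i]$ do not overlap, and they are separated by three \emph{gaps}, one at each vertex. The gap between the arcs $i$ and $j$ has length $\eta_i+\eta_j$. Let $I$ be the union of the gaps, and let $\delta=2\pi-2\sum\gamma_i$ be its length. Each gap has length at most $\delta/2$.

For the profile $\sin$, the number $F(e)$ is the horizontal component of $e$, and its sum over $\partial T$ is zero. Therefore
\begin{equation}\label{eq:gaps}
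F(\partial T)=-\int_I b'=\int_I f,\qquad\text{where } f=-u'.
\end{equation}
In particular $F(\partial T)=0$ when $R=1$ and $T$ is acute.

\begin{lemma}\label{lem:triangle}
The profile $b_0$ satisfies Inequality (1).
\end{lemma}
\begin{proof}
A half-turn of $T$ changes the sign of $F(\partial T)$, so it is enough to bound $F(\partial T)$ from above. By \eqref{eq:gaps}, it is at most half the total variation of $b_0$ on the circle, that is,
$$F(\partial T)\leq 4b_0(t_0)-2b_0(70\dg)<0.359.$$
So we can assume that $D(T)<0.36$. Since $|T|\leq\sin\gamma_i(1+\cos\gamma_i)$, this gives $\gamma_i>30\dg$ for each $i$. Let $\bar\gamma$ be the mean of the $\gamma_i$. The isoperimetric inequality for triangles gives $|T|\leq\sqrt3\sin^2\bar\gamma$, hence $\bar\gamma>47.4\dg$ and $\delta/2<38\dg$.

We put $S=D(T)-\delta/4$ and $\phi_a(\gamma)=\gamma/2-a\sin^2\gamma$. Whenever $|T|\leq\sum a_i\sin^2\gamma_i$, we have
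\begin{equation}\label{eq:S}
S\geq\Delta-\frac\pi2+\sum\phi_{a_i}(\gamma_i).
\end{equation}
This is the case if the $a_i$ are positive and $a_1a_2+a_2a_3+a_3a_1\geq1$. Indeed, by the law of cosines,
$$\sum a_i\ell_i^2\geq2\ell_2\ell_3\Big(\sqrt{a_1^2+1}-a_1\cos A_1\Big)\geq 2\ell_2\ell_3\sin A_1=4|T|.$$
For the values of $a$ used below, the minimum of $\phi_a$ on $[30\dg,90\dg]$ is at the solution $\gamma>45\dg$ of $\sin2\gamma=1/(2a)$. We draw three consequences of \eqref{eq:S}.
\begin{itemize}
\item[(a)] With $a_i=1/\sqrt3$, the right-hand side has a nondegenerate minimum, equal to $0$, at $\gamma_i=60\dg$. Hence $S\geq c\,\theta(T)^2$.
\item[(b)] With the weights $\frac23,\ 0.536,\ 0.536$ and the bound $\phi_{0.536}>0.1202$, we get $S\geq\phi_{2/3}(\gamma)-0.032$ for each $\gamma\in\{\gamma_1,\gamma_2,\gamma_3\}$. This function of $\gamma$ decreases on $[30\dg,36.5\dg]$, exceeds $0.0506$ at $36.5\dg$, and has derivative at least $-\frac16$. Hence
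$$S\geq\tfrac1{12}\min(32\dg,\,105\dg-2\gamma)+0.004.$$
\item[(c)] For each angle $A$ of $T$, the law of cosines gives $|T|\leq\frac{\sin A}{2-\cos A}\sum\sin^2\gamma_i$. If $A\geq75\dg$, the fraction is less than $\frac59$. Since $\phi_{5/9}>0.1065$, we then have $S>0.047$.
\end{itemize}

The function $f$ is even and satisfies $f(\pi-\varphi)=-f(\varphi)$. From the definition of $u$, we read that
\begin{equation}\label{eq:f}
f\leq\tfrac14+\tfrac1{12}\mathbf 1_\Pi\ \text{ everywhere},\qquad f\leq0\ \text{ on }[-55\dg,55\dg],
\end{equation}
where $\Pi=[134\dg,160\dg]\cup[200\dg,226\dg]$. Let $m$ be the length of $I\cap\Pi$. Then
$$D(T)-F(\partial T)\geq S-m/12.$$
No gap meets both components of $\Pi$, since gaps are shorter than $38\dg$. No component meets two gaps, since gaps are more than $60\dg$ apart. This leaves three cases.

If no gap meets $\Pi$, then $F(\partial T)\leq\delta/4$ and we conclude by (a).

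If two gaps meet $\Pi$, they are separated by a single arc $2\gamma\leq92\dg-m$. So $m\leq\min(32\dg,105\dg-2\gamma)$ and we conclude by (b).

Assume finally that exactly one gap $I_1$ meets $\Pi$. Then $m\leq26\dg$. Since $f$ is even, we can assume that $I_1$ meets $[134\dg,160\dg]$. Let $I_2$ be the preceding gap and $I_3$ the remaining one, and let $\delta_i$ be the length of $I_i$. We number the sides so that the arc between $I_2$ and $I_1$ is $2\gamma_3$; thus $\delta_1=\eta_2+\eta_3$ and $\delta_2=\eta_1+\eta_3$. If $I_2$ ends at or after $55\dg$, then $m\leq105\dg-2\gamma_3$ and (b) applies. If $T$ has an angle of at least $75\dg$, then (c) applies, because $26\dg/12<0.038$.

Otherwise, $I_2$ ends before $55\dg$, and it begins at or after
$$134\dg-(\delta_1+2\gamma_3+\delta_2)=134\dg-(2A_3+\eta_1+\eta_2)>-54\dg.$$
So $f\leq0$ on $I_2$, and $F(\partial T)\leq\delta_1/3+\delta_3/4$. By (a), it suffices to show that this is at most $\delta/4$, that is, that $\eta_2\leq3\eta_1+2\eta_3$. For an acute angle we have
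\begin{equation}\label{eq:eta}
\eta_i=\int_R^1\tan\big(\arcsin(r\sin A_i)\big)\,\frac{dr}{r}.
\end{equation}
Comparing the integrands, we see that $A_i\leq A_j$ implies $\tan A_i/\tan A_j\leq\eta_i/\eta_j\leq 1$ (if $R=1$, there is nothing to prove). So the inequality is clear unless $A_2$ is the largest angle. In that case
$$\frac{\eta_1+\eta_3}{\eta_2}\geq\frac{\tan A_1+\tan A_3}{\tan A_2}\geq\frac{2\cot37.5\dg}{\tan75\dg}>\frac12.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:boundary}
The profile $b_0$ satisfies Inequality (2).
\end{lemma}
\begin{proof}
For any profile, we have $B(e)+F(e)=V(s,t)+zd_e$, where $V(s,t)=V_0(s,t)+u(s)+u(t)$ and
\begin{align*}
V_0(s,t)&=\Delta-\tfrac12(\sin s+\sin t)(1+\cos s+\cos t)\\
&=\Delta-\tfrac14(\sin2s+\sin2t)-\tfrac12\sin(s+t)-\tfrac12(\sin s+\sin t).
\end{align*}
It is enough to show that, on the compact set $\{|s|,|t|\leq90\dg,\ s+t\geq0\}$, the function $V$ is positive except for a nondegenerate zero at $(60\dg,60\dg)$.

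If $s<0$, then $V_0(s,t)\geq V_0(0,t)+\sin|s|$ and $u(s)\geq-|s|/3\geq-\sin|s|$. So $V(s,t)\geq V(0,t)$, and we can assume that $s,t\geq0$.

On $[0,90\dg]$ we have $u\geq\min(u_1,u_2,u_3)$. On $[0,90\dg]^2$ the functions $V_0(s,t)+u_i(s)+u_j(t)$ are strictly convex. Their critical points solve
$$\cos s+\cos2s+\cos(s+t)=2u_i',\qquad\cos t+\cos2t+\cos(s+t)=2u_j'.$$
We list these points, to the nearest tenth of a degree, with the minimal values.
$$\begin{array}{c|c|c}
(i,j)&(s,t)&\text{minimum}\\ \hline
(1,1)&(45.5\dg,45.5\dg)&0.0571\ldots\\
(1,2)&(42.5\dg,56.6\dg)&0.0277\ldots\\
(2,2)&(53.6\dg,53.6\dg)&0.0155\ldots\\
(1,3)&(40.1\dg,65.3\dg)&0.0020\ldots\\
(2,3)&(51.4\dg,62.2\dg)&0.0029\ldots\\
(3,3)&(60\dg,60\dg)&0
\end{array}$$
The last line is exact. Near that point $u=u_3$, and the Hessian of $V$ has eigenvalues $3\sqrt3/4$ and $5\sqrt3/4$.
\end{proof}

\begin{lemma}\label{lem:rotation}
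For the profile $b_0$, we have $G(\varphi)\leq-c\varphi^2$ when $|\varphi|\leq30\dg$, and $G(\varphi)=-\frac38(1-\cos\varphi)$ when $|\varphi|\leq5\dg$.
\end{lemma}
\begin{proof}
For $0\leq\varphi\leq30\dg$, we have $G(\varphi)=\sum b_0(t)\sin t=\sum u(t)\sin t-\frac38$, where $t$ runs over $\varphi$, $60\dg-\varphi$ and $60\dg+\varphi$.

If $\varphi\leq10\dg$, then $u(\varphi)=\varphi/4$ and $u(60\dg\pm\varphi)\leq\frac{\sqrt3}8\mp\frac\varphi4$, with equality for $\varphi\leq5\dg$. This gives $G(\varphi)\leq-\frac38(1-\cos\varphi)$, with equality for $\varphi\leq5\dg$. If $\varphi\geq10\dg$, then
$$G(\varphi)\leq b_0(30\dg)\sin30\dg+b_0(t_0)\sin50\dg+b_0(70\dg)\sin70\dg<-0.003.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
We take $b=b_0+h_1+h_2$, where $h_1$ and $h_2$ are the following profiles, both nonpositive on $[0,90\dg]$. The function $h_1$ equals $-\min(t,\kappa)$ on $[0,47\dg]$, is affine on $[47\dg,54\dg]$, and vanishes on $[54\dg,90\dg]$. The function $h_2$ is
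$$h_2(t)=-\tfrac12(t-60\dg)^2\,\psi\big((t-60\dg)/\kappa'\big),$$
where $0\leq\psi\leq1$ is smooth, equal to $1$ near $0$, and supported in $[-1,1]$. We choose first $\kappa>0$ small, and then $\kappa'>0$ small.

The values of $b$ and $b'$ at $0$ and $60\dg$ are as required. Adding $h_1+h_2$ does not increase $G$, so Lemma~\ref{lem:rotation} gives (3) with $k=\frac3{16}+1+\frac{\sqrt3}2>2$.

For (2), note that $h_1$ vanishes near $60\dg$, that $|h_2(t)|\leq\frac12(t-60\dg)^2$, and that $3\sqrt3/4>1$. So $V$ keeps a nondegenerate minimum equal to $0$ at $(60\dg,60\dg)$. Away from this point, $V$ is bounded from below by a positive constant, and the perturbation is uniformly small.

For (1), we add the two terms one at a time. At each step, triangles with $\theta(T)$ larger than a fixed constant cause no problem, since the perturbation is uniformly small. By (a), it is then enough to check that $F(\partial T)\leq\delta/4$ when $\theta(T)$ is small. In this situation, the gaps are short and nearly $120\dg$ apart. By \eqref{eq:eta}, their lengths are $(\frac13+o(1))\delta$ as $\theta(T)\to0$.

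After adding $h_1$, we have $f=\frac34$ on $[-\kappa,\kappa]$, and \eqref{eq:f} still holds outside this interval. If no gap meets $[-\kappa,\kappa]$, we are in the first case or in the last subcase of the proof of Lemma~\ref{lem:triangle}, and both give $F(\partial T)\leq\delta/4$. If a gap of length $\delta_1$ meets it, then the other two are near $\pm120\dg$, where $f=-\frac14$. Hence $F(\partial T)\leq\delta_1-\delta/4\leq\delta/4$. The bound on $\theta(T)$ used here does not depend on $\kappa$.

Now we add $h_2$, and we consider triangles with $\theta(T)$ much smaller than $\kappa$. Suppose that a gap meets the support of $h_2$. Then, modulo $180\dg$, one gap lies in $[-\kappa,\kappa]$ and the other two are near $\pm60\dg$. Since $h_2'=O(\kappa')$, the number $|F(\partial T)|$ is close to $\frac\delta3\big|\frac14+\frac14-\frac34\big|$, up to a small multiple of $\delta$. So it is at most $\delta/4$.
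\end{proof}

\section{Locally optimal triangles}
From now on, $b$ is the profile of Proposition~\ref{prop:transfer}. We return to the triangulation of Section~\ref{sec:delaunay}, and we consider an $L$-periodic function $\lambda:\R\to\R$. To an edge $e$ with midpoint $(x,y)$, we associate the weight $\chi(e)=\lambda(x)(1-2y/w)$. We put
$$E(T)=D(T)-\sum_{e\subset\partial T}\chi(e)F(e),\qquad E(e)=B(e)+\lambda\cdot\Big(1-\frac{2y_e}w\Big)F(e),$$
where in the second formula $e$ is a boundary edge and $\lambda$ is evaluated at its midpoint. The terms coming from interior edges cancel. On the upper chain, the half-turn changes the signs of both $F$ and $1-2y/w$. So \eqref{eq:waste} becomes
\begin{equation}\label{eq:energy}
2\Delta N'-\big(w+\tfrac12\big)L=\sum_TE(T)+\sum_eE(e).
\end{equation}

Let $y_T$ be the height of the centroid of $T$. Let $g(T)=\sum_{e\subset\partial T}(y(e)-y_T)F(e)$, where $y(e)$ is the height of the midpoint of $e$. If $\lambda$ is constant near $T$, then
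\begin{equation}\label{eq:ET}
E(T)=D(T)-\lambda\Big(1-\frac{2y_T}w\Big)F(\partial T)+\frac{2\lambda}w\,g(T).
\end{equation}
The function $g$ is invariant under translations, half-turns and reflections in vertical lines. If $T$ is equilateral with circumradius $1$, the side from $\varphi$ to $\varphi+120\dg$ has $F=b(\varphi+120\dg)-b(\varphi)$ and $y(e)-y_T=-\frac12\cos(\varphi+60\dg)$. Summing by parts, we get
\begin{equation}\label{eq:g}
g(T)=-\tfrac{\sqrt3}2\,G(\alpha(T)).
\end{equation}

\begin{lemma}\label{lem:coercive}
Let $K$ be an absolute constant. Assume that $|\lambda-1|\leq K/w$, and that $\lambda$ is $Kw^{-3/2}$-Lipschitz. Then
$$E(T)\geq c\Big(\theta(T)^2+\frac{\alpha(T)^2}w\Big)-\frac C{w^2},\qquad E(e)\geq c\,\theta(e)^2-\frac C{w^2}.$$
\end{lemma}
\begin{proof}
The function $F$ is bounded, and it is Lipschitz near the segments of length $\sqrt3$. Hence $F(\partial T)=O(\theta)$, each side of $T$ has $F=O(\theta+\alpha)$, and \eqref{eq:g} holds with an error $O(\theta)$. Formula \eqref{eq:ET}, with $\lambda$ evaluated at the centroid, holds with an error $O(w^{-3/2}(\theta+\alpha))$. By (1) and (3),
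$$E(T)\geq c\theta^2+c\alpha^2/w-C\theta/w-Cw^{-3/2}\alpha.$$
In the same way, (2) gives $E(e)\geq c\theta^2-C\theta/w$. We conclude by completing the squares.
\end{proof}

The error terms in this lemma add up to $O(1/w)$ per unit length, which is the order of $W_*$. To remove them, we need inequalities that are equalities for the row coverings.

If $\theta(T)$ and $\alpha(T)$ are small, then $T$ has one nearly horizontal side, its \emph{base}. Consider the affine function that vanishes on the base and equals $\pm1$ at the opposite vertex. We choose the sign so that its derivative with respect to $y$ is positive, and we denote this derivative by $\zeta(T)$. It counts the rows per unit height.

Let $T_\tau$ be the triangle with vertices $(\pm\sin\tau,-\cos\tau)$ and $(0,1)$. Let $e_\tau$ be the boundary edge with $s=t=\tau$ and $z=0$.

\begin{proposition}\label{prop:local}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $\nu\in\{\nu_-,\nu_+\}$, let $\tau$ be associated to $\nu$ by \eqref{eq:width}, and let $\sigma=W'(\nu)$. There are numbers $\lambda_\nu=1+O(1/w)$, $\mu=O(1/w)$ and $\omega$, with
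\begin{equation}\label{eq:value}
\mu w+2\omega+\sigma(\nu-1)=W_*,
\end{equation}
such that, wherever $\lambda$ is constant and equal to $\lambda_\nu$,
\begin{align*}
E(T)&\geq(\mu+\sigma\zeta(T))\,|T|&&\text{if }\theta(T)\leq\varepsilon_0\text{ and }\alpha(T)\leq\varepsilon_0,\\
E(e)&\geq(\omega+\mu y_e)\,d_e&&\text{if }\theta(e)\leq\varepsilon_0.
\end{align*}
Equality holds only for translates of $\pm T_\tau$ and of $e_\tau$, respectively.
\end{proposition}

\begin{proof}
We first choose the constants. For $r$ near $60\dg$, the base of $T_r$ has $F=2b(r)$ and the other sides have $F=-b(r)$. So $g(T_r)=-b(r)(1+\cos r)$. Also $|T_r|=\sin r\,(1+\cos r)$ and $\zeta(T_r)=1/(1+\cos r)$. For a constant $\lambda$, we therefore have
\begin{align*}
P(r)&:=\frac{E(T_r)}{|T_r|}=\frac{\Delta}{\sin r\,(1+\cos r)}-1-\frac{2\lambda b(r)}{w\sin r},\\
Q(r)&:=\frac{E(e_r)}{2\sin r}=\frac\Delta{2\sin r}-\cos r-\frac14+\lambda\Big(1-\frac{2\cos r}w\Big)\frac{b(r)}{\sin r}.
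\end{align*}
Let $\nu(r)$ be associated to $r$ by \eqref{eq:width}, so that $\nu(r)-1=(w-2\cos r)\zeta(T_r)$. Substituting, we find that for all $r$ and $\lambda$,
\begin{equation}\label{eq:family}
W(\nu(r))-\sigma(\nu(r)-1)=(w-2\cos r)\big(P(r)-\sigma\zeta(T_r)\big)+2Q(r).
\end{equation}
We put $\mu=P(\tau)-\sigma\zeta(T_\tau)$ and $\omega=Q(\tau)-\mu\cos\tau$. Then \eqref{eq:family} gives \eqref{eq:value}. We define $\lambda_\nu$ as the solution of
\begin{equation}\label{eq:lambda}
Q'(\tau)+\mu\sin\tau=0.
\end{equation}
This equation is affine in $\lambda$. Since $\tau=60\dg+O(1/w)$, $\sigma=O(1/w)$ and $b'(60\dg)=-\frac38$, its coefficients differ by $O(1/w)$ from those of $\frac{\sqrt3}4(1-\lambda)=0$. So $\lambda_\nu=1+O(1/w)$, and $\mu=O(1/w)$.

The left-hand side of \eqref{eq:family} is stationary at $r=\tau$, because $\sigma=W'(\nu)$. Together with \eqref{eq:lambda}, this shows that
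\begin{equation}\label{eq:crit}
P(r)-\sigma\zeta(T_r)\ \text{ is stationary at }r=\tau.
\end{equation}

\emph{Boundary edges.} On a fixed neighborhood of $(s,t,z)=(60\dg,60\dg,0)$, the function $E(e)/d_e-\mu y_e$ differs from $V(s,t)/d_e+z$ by $O(1/w)$ in the $C^2$ norm. So on a smaller fixed neighborhood it is strictly increasing in $z$, and for $z=0$ it is strictly convex in $(s,t)$. It is symmetric in $s$ and $t$, so by \eqref{eq:lambda} the point $(\tau,\tau)$ is critical. Its minimum is therefore attained only at $e_\tau$, and it equals $\omega$.

\emph{Triangles.} By \eqref{eq:ET},
$$\Lambda:=\frac{E(T)}{|T|}-\sigma\zeta(T)=\Lambda_0-\xi\,\frac{F(\partial T)}{|T|}+\frac{\Lambda_1}w,$$
where
$$\Lambda_0=\frac\Delta{|T|}-1,\qquad\Lambda_1=\frac{2\lambda_\nu\,g(T)}{|T|}-w\sigma\zeta(T),\qquad |\xi|\leq2.$$
We regard $\xi$ as a parameter. A half-turn only changes its sign, so we can assume that $T$ points upwards. As coordinates, we use the circumradius $R$, the two angles at the base, and the direction $\beta$ of the base. All the functions above are smooth near the point $T_{60\dg}$, with derivatives bounded independently of $w$.

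At this point, $\partial_R\Lambda_0=-2$. By \eqref{eq:eta}, each gap has length $2\sqrt3(1-R)$ to first order. Hence \eqref{eq:gaps} gives
$$\frac{|\partial_RF(\partial T)|}{\Delta}=\frac{2\sqrt3}{\Delta}\,\Big|\frac38+\frac38-1\Big|=\frac23.$$
So $\Lambda$ is strictly decreasing in $R$ on a fixed neighborhood of $T_{60\dg}$. We can therefore assume that $R=1$, and then $F(\partial T)=0$.

The function $\Lambda_0$ does not depend on $\beta$, and its Hessian in the two angles is positive definite at $T_{60\dg}$. For an equilateral triangle, $\zeta=\frac23\cos\beta$. By \eqref{eq:g}, (3) and Lemma~\ref{lem:W}, at $T_{60\dg}$ we have
$$\frac12\,\partial_\beta^2\Lambda_1=\frac43\lambda_\nu k+\frac{w\sigma}3\geq\frac83-\frac73-O(1/w).$$
Thus, on a fixed neighborhood, the Hessian of $\Lambda$ has a block at least $c$ in the two angles, a diagonal entry at least $c/w$ in $\beta$, and mixed entries $O(1/w)$. It is positive definite for large $w$. Finally, $\Lambda$ is invariant under reflection in a vertical line, so $T_\tau$ is a critical point by \eqref{eq:crit}. The minimum of $\Lambda$ is therefore attained only at $T_\tau$, and it equals $\mu$.
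\end{proof}

\section{Thinnest coverings}
\begin{theorem}\label{th:main}
There exists $w_0$ such that for $w\geq w_0$ we have
$$\rho(w)=\min_{n\in\Z,\ n>w/2}\rho_w(n).$$
The periodic coverings of density $\rho(w)$ are exactly the row coverings whose number of rows realizes the minimum. Moreover, every covering of a rectangle $[0,L]\times[0,w]$ has at least $\rho(w)L$ discs.
\end{theorem}

We distribute the right-hand side of \eqref{eq:energy} over the vertical lines. Far from the defects of the triangulation, a line crosses an integer number of rows, and Proposition~\ref{prop:local} shows that it receives at least $W_*$. Near a defect, we only use Lemma~\ref{lem:coercive}. The resulting loss is $O(w^{-1/2})$, and the defect itself pays for it.

\begin{proof}
Repeating a covering of a rectangle gives a periodic covering of the strip. In any covering of the strip, the discs with centers in $\{|x|\leq L+1\}$ cover a rectangle of length $2L$. So it is enough to consider periodic coverings, and to show that the right-hand side of \eqref{eq:energy} is at least $W_*L$ for a suitable function $\lambda$.

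We fix a small absolute constant $\varepsilon<\varepsilon_0$, to be specified below, and then take $w$ large. A triangle or a boundary edge is a \emph{defect} if $\theta\geq\varepsilon$, and is \emph{regular} otherwise. Let $M$ be the number of defects per period, and let $Z\subset\R$ be the union of their projections on the horizontal axis. Each projection is a closed interval of length at most $2$. We consider only vertical lines that contain no vertex. A line over $\R\setminus Z$ is \emph{flat} if $\alpha(T)<\varepsilon_0$ for all the triangles that it meets. We can assume that $\varepsilon_0$ is small.

\medskip
{\bf Claim:} For each component $J$ of $\R\setminus Z$, there is an integer $j$ such that $\int\zeta\,dy=j-1$ on every flat line over $J$. The integral is taken between the two chains.
\medskip

Indeed, let $\Omega$ be the part of the triangulated region that lies over $J$. It is simply connected, and all the triangles and boundary edges that meet it are regular. So there are six triangles at each interior vertex of $\Omega$, and three at each boundary vertex. Hence $\Omega$ has an orientation preserving developing map to the standard triangular lattice, which is affine on triangles and sends each chain into a lattice line. Let $H$ be the affine function that numbers the horizontal lattice lines. We normalize the map so that $H=0$ on the lower chain and $H>0$ just above it.

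Going up along a flat line, we see by induction that the base of each triangle is sent to a horizontal edge and that $\partial_yH=\zeta$. So if a flat line exists, the upper chain is sent into a horizontal lattice line $H=j-1$. This proves the claim.

No integer lies strictly between $\nu_-$ and $\nu_+$. By Lemma~\ref{lem:W}, we can therefore choose $\nu=\nu_J\in\{\nu_-,\nu_+\}$ such that
\begin{equation}\label{eq:sign}
W'(\nu)(j-\nu)\geq0.
\end{equation}
If there is no flat line over $J$, we take $\nu_J=\nu_+$. We set $\lambda=1$ on $Z$, and
$$\lambda(x)=1+(\lambda_{\nu_J}-1)\min\Big(1,\frac{\dist(x,Z)}{\sqrt w}\Big)\quad\text{for }x\in J.$$
When $Z$ is empty, this means that $\lambda$ is constant. This function satisfies the hypotheses of Lemma~\ref{lem:coercive}, with constants independent of $\varepsilon$.

We spread $E(T)$ uniformly over $T$ for each regular triangle, and $E(e)$ uniformly over the projection of $e$ for each regular boundary edge. Let $\mathcal E(x)$ be the resulting mass per unit length at the abscissa $x$. By Lemma~\ref{lem:coercive}, we have $\mathcal E(x)\geq-C/w$ for all $x$, and each defect has $E\geq c\varepsilon^2$.

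Now let $x\in J$ with $\dist(x,Z)\geq\sqrt w+2$. Then $\lambda=\lambda_{\nu_J}$ on all the triangles met by the line over $x$. Let $\sigma,\mu,\omega$ be the constants of Proposition~\ref{prop:local} for $\nu=\nu_J$. Let $e,e'$ be the two boundary edges met by the line, and let $y(x),y'(x)$ be the distances from the two intersection points to the corresponding sides of the strip. We put
$$r(x)=(y_e-y(x))+(y_{e'}-y'(x)).$$
Each of the two terms is bounded by $1$, and has integral zero over each edge of its chain.

If the line is flat, then Proposition~\ref{prop:local}, the claim, \eqref{eq:value} and \eqref{eq:sign} give
\begin{align*}
\mathcal E(x)&\geq\mu\big(w-y(x)-y'(x)\big)+\sigma(j-1)+2\omega+\mu(y_e+y_{e'})\\
&=W_*+\sigma(j-\nu)+\mu r(x)\ \geq\ W_*+\mu r(x).
\end{align*}

If the line is not flat, we use that $\alpha\leq C\varepsilon$ on its lowest triangle, and that $\alpha$ changes by at most $C\varepsilon$ from one triangle to the next. So the line meets at least $c\varepsilon_0/\varepsilon$ consecutive triangles with $\alpha\geq\varepsilon_0/2$. A unit segment meets a bounded number of regular triangles, so these triangles cover a length at least $c\varepsilon_0/\varepsilon$ of the line. By Lemma~\ref{lem:coercive},
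$$\mathcal E(x)\geq\frac{c\,\varepsilon_0^3/\varepsilon-C}{w}.$$
Since $W_*$ and $\mu$ are $O(1/w)$, we can choose $\varepsilon$ so that this is strictly greater than $W_*+\mu r(x)$.

It remains to integrate over a period. The points with $\dist(x,Z)<\sqrt w+2$ have total length at most $M(2\sqrt w+6)$, and at these points $\mathcal E\geq W_*-C/w$. If $M>0$, the other points form at most $M$ intervals, and the integral of $\mu r$ over each of them is $O(1/w)$. If $M=0$, the integral of $\mu r$ over the period is zero. Therefore
$$\sum_TE(T)+\sum_eE(e)\geq W_*L+M\Big(c\,\varepsilon^2-\frac C{\sqrt w}\Big).$$
For large $w$ the last parenthesis is positive, which proves the lower bound. The row coverings show that it is attained.

In case of equality, we have $N'=N$ and $M=0$, almost every line is flat, and equality holds in Proposition~\ref{prop:local} for all triangles and boundary edges. So the triangles are translates of $\pm T_\tau$, and the two chains are horizontal, at distance $\cos\tau$ from the sides of the strip. In particular, no center was moved by the initial projection, and the covering is a row covering.
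\end{proof}

\begin{corollary}\label{cor:asympt}
Let $d$ be the distance from $w+\frac14$ to $\frac32\Z$. Then
$$\rho(w)=\frac2{\sqrt{27}}\Big(w+\frac12+\frac{3d^2-3/16}w+O(w^{-2})\Big).$$
For every large integer $n$, we have $\rho\big(\frac{3n-1}2\big)=n/\sqrt3$, and this density is attained by $n$ rows of the regular hexagonal covering.
\end{corollary}
\begin{proof}
This follows from Theorem~\ref{th:main} and \eqref{eq:W}. For $w=(3n-1)/2$, the integer nearest to $\nu_0$ is $n$, and the associated angle is $\tau=60\dg$.
\end{proof}

\begin{example}\label{ex:narrow}
Let $w=7/4$. The best row coverings have one or two rows, and density $4/\sqrt{15}=1.032\ldots$\,. Let $L=2+\sqrt{15}/4$, and take the centers $(0,0)$, $(0,w)$ and $(L/2,w/2)$, repeated with period $L$. The points $(1,0)$ and $(L/2-1,w/2)$ are at distance $1$ from both $(0,0)$ and $(L/2,w/2)$. The segment that joins them cuts $[0,L/2]\times[0,w/2]$ into two quadrilaterals, each contained in one disc. By symmetry, the strip is covered. The density is $3/L=1.010\ldots$, so Theorem~\ref{th:main} does not hold for all widths.
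\end{example}

\begin{rem}
We do not know the smallest admissible value of $w_0$, nor the thinnest coverings for the widths below it.
\end{rem}

\end{document}
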